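\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Height}{\mathsf{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Xb}{\mathbf{x}}
\newcommand{\X}{\mathrm{x}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Es}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\geqst}{\succeq_{\mathrm{st}}}

\title{A short proof that freezing does not impede\\ the growth of random recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandenberger, Briend, Cairns, Khanfir and Kortchemski proved that a tree with $n$ edges built by uniform attachment with freezing has height at least $e\log n-5\log\log n$, with high probability and in expectation, whatever the freezing times. We give a short proof, by induction on the steps of the construction. It also yields the lower bound $e\log n-\frac32\log\log n-O(1)$, which is optimal up to the bounded term.
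\end{abstract}

\section{Introduction}

Uniform attachment with freezing, introduced by Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKK}, is a variant of the random recursive tree in which vertices may lose the ability to receive children. Its scaling limits are described in \cite{BBKK2}, its application to the infection tree of an epidemic is developed in \cite{KKS}, and its large degrees are studied in \cite{EL}. This note concerns how low such a tree can be.

The model is driven by a \emph{choice sequence} $\Xb=(\X_1,\ldots,\X_m)\in\{-1,+1\}^m$. Put $S_j=1+\X_1+\cdots+\X_j$ for $0\le j\le m$, and let $\mathbb{X}_n$ be the set of choice sequences, of any length $m$, which have exactly $n$ terms equal to $+1$ and satisfy $S_j\geq 1$ for all $j<m$. For $\Xb\in\mathbb{X}_n$, begin with an active root. At step $j$, pick an active vertex uniformly at random; give it a new active child if $\X_j=+1$, and freeze it (so that it is no longer active) if $\X_j=-1$. There are then $S_j$ active vertices. The final tree $\T(\Xb)$ has $n$ edges, and $\Height(\T(\Xb))$ stands for its height. Without freezing steps, $\T(\Xb)$ is the random recursive tree $\R_n$ with $n$ edges.

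The only external result we need is about $\R_n$. Addario-Berry and Ford \cite[Corollary~1.3]{AF} showed that
\begin{equation}\label{eq:AF}
\Es{\Height(\R_n)}=e\log n-\tfrac32\log\log n+O(1),
\qquad
\Pr{\big|\Height(\R_n)-\Es{\Height(\R_n)}\big|\ge k}\le c\,e^{-k/(3e)},
\end{equation}
the former as $n\to\infty$, and the latter for all $n\ge0$ and $k\ge1$, with an absolute constant $c$. Our aim is to deduce from this the main theorem of Brandenberger, Briend, Cairns, Khanfir and Kortchemski \cite{BBCKK}.

\begin{thm}[\cite{BBCKK}]\label{thm:main}
As $n\to\infty$,
\[
\min_{\Xb\in\mathbb{X}_n}\Pr{\Height(\T(\Xb))\ge e\log n-5\log\log n}\to1.
\]
Moreover, $\min_{\Xb\in\mathbb{X}_n}\Es{\Height(\T(\Xb))}\ge e\log n-5\log\log n$ for all large $n$.
\end{thm}

The proof in \cite{BBCKK}, which is the only one we know of, also rests on \eqref{eq:AF}, and has two cases. When $\max_j S_j$ is at least about $n/(3\log n)$, attachment steps are repeatedly cancelled against freezing steps. Each cancellation is justified by passing to the time-reversed growth-coalescent construction of \cite{BBKK} and coupling two runs of it, one lagging behind the other until a random time. In the remaining case, the law of the height of a typical vertex, also taken from \cite{BBKK}, is combined with Bennett's inequality.

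Our argument works directly from the definition above. It needs neither the reversed construction nor the coupling, and it treats all choice sequences at once. At no extra cost it gives the following stronger statement.

\begin{thm}\label{thm:sharp}
There is a constant $C$ such that for all $n\ge2$, $\Xb\in\mathbb{X}_n$ and $t\ge0$,
\[
\Pr{\Height(\T(\Xb))<e\log n-\tfrac32\log\log n-t}\le C e^{-t/(3e)}.
\]
In particular, $\Es{\Height(\T(\Xb))}\ge e\log n-\frac32\log\log n-3eC$.
\end{thm}

By \eqref{eq:AF}, the coefficient $\frac32$ cannot be lowered. The idea of the proof is that a freezing step is at least as good for the height as undoing one attachment step and then lifting the whole tree by a Bernoulli variable. To state this precisely, let $\xi_1,\ldots,\xi_m$ be independent Bernoulli variables with $\Es{\xi_i}=1/S_{i-1}$, and set
\[
W_j=\sum_{i\le j\,:\,\X_i=-1}\xi_i,\qquad 0\le j\le m.
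\]

\begin{thm}\label{thm:compare}
Let $\Xb\in\mathbb{X}_n$ and let $j$ be such that $S_j\ge1$. Then
\[
\Height(\T(\Xb))\geqst \Height(\R_{S_j-1})+W_j,
\]
where the two terms on the right are independent and $\geqst$ denotes stochastic domination.
\end{thm}

A telescoping sum then provides a time $j$ at which $W_j$ makes up for the difference between $e\log S_j$ and $e\log n$.

Several ingredients have antecedents. Cancelling a freezing step against an attachment step, so as to compare with a smaller random recursive tree, is the strategy of \cite{BBCKK}. Bernoulli sums similar to $W_j$, indexed by the attachment steps, give the height of a single vertex in \cite{BBKK}. The way we exchange two steps in Lemma~\ref{lem:freeze} is a variant of the commutation relations for up-down Markov chains; see Fulman \cite{Ful} and F\'eray and Rivera-Lopez \cite[condition~(C)]{FR}.

\paragraph{Outline.} Section~\ref{sec:compare} establishes Theorem~\ref{thm:compare}. In Section~\ref{sec:height} we choose the time $j$ and deduce Theorems~\ref{thm:main} and~\ref{thm:sharp}. Section~\ref{sec:open} records what remains open.

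\section{A freezing step undoes an attachment step and lifts the tree}
\label{sec:compare}

\subsection{The heights of the active vertices}

We keep track only of the list of heights of the active vertices. For a list $u=(u_1,\ldots,u_k)$ of integers, pick a uniform index $i$ and define
\begin{itemize}
\item[--] $\A u$ by replacing the entry $u_i$ with the two consecutive entries $u_i,\,u_i+1$;
\item[--] $\F u$ by deleting the entry $u_i$.
\end{itemize}
Starting from $L_0=(0)$, the list $L_j$ of active heights after step $j$ is $\A L_{j-1}$ if $\X_j=+1$, and $\F L_{j-1}$ if $\X_j=-1$. In particular, $Y_k=\A^{k-1}(0)$ lists the heights of the $k$ vertices of $\R_{k-1}$.

For an integer $w$, we write $u+w$ for the list with $w$ added to \emph{every} entry. Such shifts commute with $\A$ and $\F$. We write $B_k$ for a Bernoulli variable of mean $1/k$. Each application of $\A$ or $\F$, and each random shift, uses randomness independent of the list on which it acts.

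For random lists $U,V$ of the same length $k$, write $U\succeq V$ if
\[
\Pr{U\le a}\le\Pr{V\le a}\qquad\text{for all }a\in(\Z\cup\{\infty\})^k,
\]
where lists are compared entry by entry. Up to the choice of direction, this is the classical lower orthant order \cite[Section~6.G]{SS}. It is transitive, and taking $a$ constant shows that it implies $\max U\geqst\max V$.

\begin{lem}\label{lem:order}
The relation $U\succeq V$ is preserved by applying $\A$ to both sides, by applying $\F$ to both sides, and by shifting both sides by an independent random integer.
\end{lem}

\begin{proof}
Condition on the index $i$, or on the value $w$ of the shift. The image of a list $u$ is then at most $a$ if and only if $u\le a'$, for a list $a'$ that does not depend on $u$. Indeed, for $\A$, merge the entries $a_i,a_{i+1}$ into the single entry $\min(a_i,a_{i+1}-1)$; for $\F$, insert $\infty$ in position $i$; and for the shift, take $a'=a-w$.
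\end{proof}

\subsection{Exchanging an attachment step and a freezing step}

\begin{lem}\label{lem:freeze}
For every $k\ge1$ we have $\F Y_{k+1}\succeq Y_k+B_{k+1}$.
\end{lem}

\begin{proof}
For $u\in\Z^k$, let $u^+$ be obtained by adding $1$ to a single uniformly chosen entry. Then
\begin{equation}\label{eq:lift}
u^+\succeq u+B_k .
\end{equation}
Indeed, $\Pr{u^+\le a}$ and $\Pr{u+B_k\le a}$ both equal $0$ if $u\not\le a$, and both equal $1$ if $u+1\le a$. Otherwise $u\le a$ and $u_i=a_i$ for some $i$, so that $\Pr{u^+\le a}\le 1-1/k=\Pr{u+B_k\le a}$.

We now argue by induction on $k$. To form $\F Y_{k+1}=\F\A Y_k$, a uniform entry of $Y_k$, the parent, receives a child, and then one of the $k+1$ entries is deleted. There are three possibilities, and which one occurs is independent of $Y_k$ and of the choice of the parent.
\begin{enumerate}
\item[(a)] With probability $\frac1{k+1}$ the child is deleted. The result is $Y_k$.
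\item[(b)] With probability $\frac1{k+1}$ the parent is deleted. The result has the law of $Y_k^+$, and $Y_k^+\succeq Y_k+B_k$ by \eqref{eq:lift}.
\item[(c)] With probability $\frac{k-1}{k+1}$ another entry is deleted; this cannot happen if $k=1$. The parent and the deleted entry then occupy a uniform ordered pair of distinct positions of $Y_k$, so we may perform the deletion first. The result thus has the law of $\A\F Y_k$. By the induction hypothesis and Lemma~\ref{lem:order},
\[
\A\F Y_k\succeq\A(Y_{k-1}+B_k)\ed Y_k+B_k .
\]
\end{enumerate}
Hence, for every $a$,
\[
\Pr{\F Y_{k+1}\le a}\le\frac1{k+1}\Pr{Y_k\le a}+\frac{k}{k+1}\Pr{Y_k+B_k\le a}=\Pr{Y_k+B_{k+1}\le a},
\]
the equality holding because $\frac k{k+1}\cdot\frac1k=\frac1{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We show by induction that $L_j\succeq Y_{S_j}+W_j$ as long as $S_j\ge1$. For $j=0$ both sides equal $(0)$. For $j\geq1$, put $s=S_{j-1}$. If $\X_j=+1$, Lemma~\ref{lem:order} gives
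\[
L_j=\A L_{j-1}\succeq\A Y_s+W_{j-1}\ed Y_{s+1}+W_j .
\]
If $\X_j=-1$, then $s\ge2$, and Lemmas~\ref{lem:order} and~\ref{lem:freeze} give
\[
L_j=\F L_{j-1}\succeq\F Y_s+W_{j-1}\succeq Y_{s-1}+B_s+W_{j-1}\ed Y_{s-1}+W_j .
\]
The theorem follows, since $\Height(\T(\Xb))\ge\max L_j$ and $\max Y_{S_j}\ed\Height(\R_{S_j-1})$.
\end{proof}

\section{Freezing lowers the height by at most a bounded amount}
\label{sec:height}

\subsection{Choosing the time of comparison}

\begin{lem}\label{lem:time}
For every $\Xb\in\mathbb{X}_n$ there is $j$ such that $S_j\ge1$ and $\Es{e^{-W_j/e}}\le 4S_j/(n+1)$.
\end{lem}

\begin{proof}
Put $p_j=\Es{e^{-W_j/e}}$, and let $\delta$ be the minimum of $p_j/S_j$ over the times $0\le j\le m$ with $S_j\ge1$. An attachment step leaves $p_j$ unchanged, while at a freezing step
\[
p_{j-1}-p_j=(1-e^{-1/e})\,\frac{p_{j-1}}{S_{j-1}}\ge\frac\delta4 ,
\]
because $e^{1/e}>1+1/e>4/3$. The number of freezing steps is the number $n+1-S_m$ of frozen vertices of $\T(\Xb)$. Also $p_m\ge\delta S_m$, even if $S_m=0$. Therefore
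\[
1=p_0\ge\frac\delta4\,(n+1-S_m)+\delta S_m\ge\frac\delta4\,(n+1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:AF}, we have $\Es{\Height(\R_{s-1})}=e\log s-\frac32\log\log(s+1)+O(1)$ uniformly in $s\ge1$. The tail bound in \eqref{eq:AF} thus yields a constant $K$ such that, for all $s\ge1$ and all real $y$,
\begin{equation}\label{eq:tail}
\Pr{\Height(\R_{s-1})<y}\le K\,s^{-1/3}\,\big(\log(s+1)\big)^{1/(2e)}\,e^{y/(3e)} .
\end{equation}
(For $y>\Es{\Height(\R_{s-1})}-1$, the right-hand side exceeds $1$ once $K$ is large enough.)

Take $j$ as in Lemma~\ref{lem:time}, and note that $S_j+1\le n+2\le n^2$. We apply Theorem~\ref{thm:compare}, then \eqref{eq:tail} conditionally on $W_j$, and finally Jensen's inequality:
\begin{align*}
\Pr{\Height(\T(\Xb))<y}
&\le\Pr{\Height(\R_{S_j-1})<y-W_j}\\
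&\le K\,(2\log n)^{1/(2e)}\,e^{y/(3e)}\;\Es{\big(e^{-W_j/e}/S_j\big)^{1/3}}\\
&\le K\,(2\log n)^{1/(2e)}\,e^{y/(3e)}\,(4/n)^{1/3}.
\end{align*}
For $y=e\log n-\frac32\log\log n-t$, the last line equals $Ce^{-t/(3e)}$ with $C=2^{1/(2e)}4^{1/3}K$. Integrating over $t\ge0$ gives the bound on the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first assertion, take $t=\frac72\log\log n$ in Theorem~\ref{thm:sharp}. The second holds as soon as $\frac72\log\log n\ge3eC$.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{enumerate}
\item[(1)] The first question in \cite[Section~4]{BBCKK} is whether
\[
\inf_{n\ge3}\Big(\min_{\Xb\in\mathbb{X}_n}\Es{\Height(\T(\Xb))}-\Es{\Height(\R_n)}\Big)
\]
is nonnegative. Theorem~\ref{thm:sharp} and \eqref{eq:AF} show that this infimum is finite. Our argument loses an additive constant, so it does not decide whether the infimum is zero.
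\item[(2)] Which families of choice sequences $\Xb^n\in\mathbb{X}_n$ satisfy $\Es{\Height(\T(\Xb^n))}=\Es{\Height(\R_n)}+O(1)$?
\end{enumerate}

\end{document}
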